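# Doubly warped Einstein metrics on $S^{10},\dots,S^{13}$ and $S^3\times S^7$ without a computer

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

We give a new proof of the following theorem of Q. S. Wang [W].

**Theorem.** *There are $SO(p+1)\times SO(q+1)$-invariant Einstein metrics as follows, no two of which are homothetic:*

- *a non-round metric on $S^{10}$ for each of $(p,q)=(2,7),(3,6),(4,5)$;*
- *a metric on $S^3\times S^7$, with $(p,q)=(2,7)$, which is not a product of round metrics;*
- *a non-round metric on $S^{11}$ for each of $(p,q)=(2,8),(3,7)$;*
- *two non-round metrics on $S^{12}$ with $(p,q)=(2,9)$, and two on $S^{13}$ with $(p,q)=(2,10)$.*

**Previous results.** Böhm [B] found infinitely many such metrics in dimensions 5 to 9. Using winding arguments, Nienhaus and Wink [NW] found the metrics on $S^{10}$, and Huang [H], independently of Wang, the one on $S^3\times S^7$. The known proofs of the other six cases are computer-assisted. Buttsworth and Hodgkinson [BH] obtained one metric on $S^{12}$. Wang obtained the whole list by validating eighteen numerical trajectories, using a high-precision solver, Chebyshev interpolation, interval arithmetic and a fixed point theorem.

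**What is new.** We prove the whole theorem by elementary ODE comparison. No differential equation is solved numerically.

- Dimension 10 follows in a few lines from Sturm's comparison theorem (§4).
- Dimension 11 follows from an almost conserved quantity (§5).
- Dimensions 12 and 13 follow from explicit comparison functions (§§6–7).

Only §7 needs substantial arithmetic: the expansion of one polynomial, and some values of elementary functions to a few decimal places. Beyond textbook material, we quote only the standard local theory at a singular orbit.

**Borrowed ideas.** Counting critical points of $f_1/f_2$, and Lemma 1, go back to Böhm. Our variables modify those of Chi [C] and [NW]. Lemma 3 is a version of Wang's continuity argument and uses his trapping region. The extra rotation for $(2,7)$ was observed by Huang. The curve $F=0$ in Lemma 2 is the explicit Ricci-flat solution for $(2,8)$ of Dancer and M. Wang [DW]. Everything we use from these ideas is proved below.

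## 2. The equations

Let $2\le p<q$, and put $n=p+q$, $N=n-1$, $k=q/p$. For the metric $dt^2+f_1^2g_{S^p}+f_2^2g_{S^q}$, write
$$\ell_i=\dot f_i/f_i,\qquad h=p\ell_1+q\ell_2,\qquad r_1=(p-1)/f_1^2,\qquad r_2=(q-1)/f_2^2 .$$
The equation $\mathrm{Ric}=ng$ reads $\dot\ell_i=-h\ell_i+r_i-n$, $\ \dot h=-p\ell_1^2-q\ell_2^2-n$. Define $\theta\in(-\frac\pi2,\frac\pi2)$ by $h=-n\tan\theta$, and set
$$H=-\sin\theta,\qquad u=\frac pn(\ell_1-\ell_2)\cos\theta,\qquad y=\frac{p(r_1-r_2)}{pr_1+qr_2},$$
$$Q=(1-y)(1+ky),\qquad B=N-ku^2 .$$
Comparing the two expressions for $\dot h$ gives $pr_1+qr_2=nB\sec^2\theta$. With ${}'=d/d\tau=\cos\theta\,d/dt$, the equations become
$$y'=-2uQ,\qquad u'=B(y-Hu),\qquad H'=-(1-H^2)(1+ku^2)\tag{1}$$
on the box $-1/k<y<1$, $B>0$, $|H|<1$.

The faces of the box are invariant, and inside it $H$ decreases from $1$ to $-1$. The *reflection* $(y,u,H)\mapsto(y,-u,-H)$ reverses the flow. Off the invariant line $y=u=0$, the zeros of $u$ and of $y$ are simple. The slope $z=y/u$ satisfies
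$$z'=-2Q+Bz(H-z).\tag{2}$$

**Smooth ends.** We use the following standard facts ([B, Theorem 2.3], [EW], [NW, §2]). For each $\gamma>0$ there is a unique solution with $f_1(0)=0$ and $f_2(0)^2=\gamma$ that is smooth across $t=0$. The resulting orbits $\Gamma_1(\gamma)$ are exactly the orbits in the box leaving the fixed point $P_1=(1,1,1)$. Exchanging $f_1$ and $f_2$ gives the orbits $\Gamma_2(\gamma)$ leaving $P_2=(-\frac1k,-\frac1k,1)$.

Each $P_i$ has a two-dimensional unstable manifold, on which the linearised field is a multiple of the identity. The parameter $\gamma$ is proportional to the limit of $(1-H)/Q$ at $P_i$. So each family extends continuously to an orbit $\Gamma_i(0)$ in the face $H=1$. The round sphere is $\gamma=1$.

At $P_i$ we have $z\to1$, and (2) gives $z'<0$ when $z\ge1$. Hence
$$z<1\quad\text{on }\Gamma_i(\gamma)\text{ before the first zero of }u.\tag{3}$$

**Two auxiliary functions.** Put
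$$\phi=\frac1{k+1}\log\frac{1+ky}{1-y},\qquad E=\frac BN(1-y)^{q/n}(1+ky)^{p/n}.$$
Then $dy/d\phi=Q$, and $E\le B/N\le 1$, with $E=1$ only at $y=u=0$. Moreover
$$\phi'=-2u,\qquad(\log E)'=2kHu^2,\qquad\dot\theta=1+ku^2.\tag{4}$$

**Lemma 1.** *The orbit $\Gamma_i(0)$ converges to $(0,0,1)$. Given $\epsilon>0$, fix a point far enough along it. For small $\gamma>0$, the orbit $\Gamma_i(\gamma)$ passes near this point, and then satisfies $|y|+|u|<\epsilon$ until $H=-1+\epsilon$.*

*Proof.* The function $E$ vanishes on the sides of the box and is nondecreasing while $H\ge0$. LaSalle's principle gives the first claim. The same monotonicity keeps $(y,u)$ as small as we wish until $H=0$. After that, use continuous dependence near the orbit $y=u=0$. ∎

**Lemma 2.** *Let $p=2$ and $F=(3-2u)y-Hu$. On $\Gamma_1(0)$, we have $(k-4)F\ge0$ as long as $u>0$.*

*Proof.* On this orbit $u<1$, because $u'<0$ when $u\ge1$. For $H=1$, using $N=2k+1$, system (1) gives
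$$F'=(k-4)\,\frac{6u(1-u)^2(2-u)}{(3-2u)^2}-\kappa F,$$
where $\kappa$ is smooth and $\kappa(P_1)=k+1>0$. Integrate from $\tau=-\infty$. ∎

**Sturm form.** By (1), $\ddot\phi-n\tan\theta\,\dot\phi+2By\sec^2\theta=0$. Put
$$a=n/2,\qquad c=(n^2-10n+8)/4,\qquad\psi=E^{-a/2}\cos^a\!\theta\;\phi .$$
By (4), the weight $\psi/\phi$ has logarithmic $t$-derivative $-a\tan\theta$. This gives the exact equation
$$\ddot\psi+V\psi=0,\qquad V=a^2-\Big[c-2B\Big(\frac y\phi-1\Big)-(a-2)ku^2\Big]\sec^2\theta .\tag{5}$$

**An explicit linear solution.** Let $\Lambda=3(N-3)/(2N)$ and
$$e_1(H)=\frac{(N-3)H\,((N-1)H^2-3)}{N(N-4)},\qquad e_2(H)=\frac{(N-3)H^2-1}{N-4}.$$
By substitution, $(y,u)=\cosh^3\!\tau\,(e_1,e_2)$ solves
$$y'=-2\Lambda u,\qquad u'=N(y-Hu),\qquad H=-\tanh\tau.\tag{6}$$

## 3. Reduction to counting zeros

For $\gamma>0$, let $Z_i(\gamma)$ be the number of zeros of $u$ on $\Gamma_i(\gamma)$. The sets $\{Z_i\ge j\}$ are open, and $Z_i(1)=0$.

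**Lemma 3.** *If $\gamma_*>0$ is a boundary point of $\{Z_i\ge j\}$, then $Z_i(\gamma_*)=j-1$, and $\Gamma_i(\gamma_*)$ defines an Einstein metric on a closed manifold. Different factors collapse at the two ends if $j$ is odd, and the same factor if $j$ is even.*

*Proof.* The open set
$$\mathcal T=\{H<0\}\cap\big(\{Hu<-1/k\}\cup\{Hu>1\}\big)$$
is forward invariant, since $|u|$ increases there. The orbit $\Gamma_i(\gamma_*)$ avoids $\mathcal T$, for otherwise $Z_i$ would be constant near $\gamma_*$.

Since $Z_i(\gamma_*)<j$, the function $u$ eventually has one sign. Suppose $u>0$; the other case is the same with $1$ in place of $-1/k$. Then $y$ decreases to a limit $y_\infty$, and $\limsup u\le1/k$. The equation $u'=B(u+y_\infty+o(1))$ forces $u\to-y_\infty$, as otherwise $u$ would drift away at a definite rate.

The limit is a fixed point. We have $y_\infty\ne0$, because $E<1$ is nonincreasing for $H<0$. So the limit is $(-\frac1k,\frac1k,-1)$, the reflection of $P_2$, and the metric closes smoothly.

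A nearby orbit comes close to this point after $Z_i(\gamma_*)$ zeros. Since $y$ decreases while $u>0$, its next zero, if any, lies near $(-\frac1k,0,-1)$. The orbit through that point satisfies $u'=B(u-\frac1k)$ and enters $\mathcal T$ without another zero. Thus nearby orbits have at most one extra zero, so $Z_i(\gamma_*)=j-1$. The last claim follows from the final sign of $u$. ∎

**Proposition.**

(a) *If $n=9$, then $Z_1(\gamma)\ge3$ for small $\gamma$. For $(2,7)$, moreover, $Z_1(\gamma)\ge4$.*

(b) *For $(2,8)$ and $(3,7)$, we have $Z_2(\gamma)\ge3$ for some $\gamma$.*

(c) *For $(2,9)$ and $(2,10)$, we have $Z_1(\gamma)\le2$ for small $\gamma$.*

(d) *For $(2,9)$ and $(2,10)$, we have $Z_1(\gamma_1)\ge3$ for some $\gamma_1\in(0,1)$.*

*Proof of the Theorem.* In each case the relevant set $\{Z_i\ge3\}$ is nonempty and omits $\gamma=1$, so it has a boundary point. By (c) and (d), for $(2,9)$ and $(2,10)$ it has one on each side of $\gamma_1$. Lemma 3 gives the metrics on spheres, all with $Z_i=2$. For $(2,7)$, a boundary point of $\{Z_1\ge4\}$ gives a metric on $S^3\times S^7$ with $Z_1=3$.

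If this last metric were a product of round metrics, it would have nonnegative curvature. Then $f_2$ would be concave with zero derivative at both ends, hence constant. This gives $Z_1=1$, a contradiction.

Suppose one of the sphere metrics were homogeneous. Its isotropy group would contain conjugates of both $SO(p+1)\times SO(q)$ and $SO(p)\times SO(q+1)$. These are maximal connected subgroups of $SO(n+1)$ of different dimensions. So the isotropy group would contain $SO(n+1)$ and the curvature would be constant. Then $\ddot f_i=-f_i$ and $Z_i=0$, a contradiction.

Thus these metrics are not round, and the identity component of the isometry group has the same orbits as the given group. The dimensions and radii of the singular orbits are therefore isometry invariants (compare [NW, Remark 5.2]). They determine $(p,q)$ and $\gamma$. Since the Einstein constant is fixed, no two of the metrics are homothetic. ∎

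## 4. Proof of (a)

Here $c=-\frac14$. By Lemma 1, as $\gamma\to0$ we have $\dot\theta\to1$ and $V\to\frac{81}4+\frac14\sec^2\theta$, uniformly on $|\theta|\le\frac32$. Since $3>4\pi/\frac92$, Sturm comparison gives four zeros of $\phi$ there. Rolle's theorem gives three zeros of $u$.

Now take $(2,7)$, and suppose $y>0$ on all of $\Gamma_1(0)$. Then $u>0$ too, and Lemma 2 gives $0<z\le\frac13+o(1)$. By (2), eventually $z'=-2(2z-1)^2+o(1)<-\frac15$, which is impossible. So $\phi$ changes sign on $\Gamma_1(0)$. For small $\gamma$ this supplies a fifth zero of $\phi$, and so a fourth zero of $u$. ∎

## 5. Proof of (b)

Here $N=9$, $k\in\{\frac73,4\}$ and $\Lambda=1$, so (6) is the linearisation of (1). The function $e_2$ accounts for two zeros of $u$. The third comes from the nonlinear terms.

**Step 1: an almost conserved quantity.** Put
$$\alpha=\frac{e_1y+e_2u}{e_1^2+e_2^2},\qquad\beta=\frac{e_2y-e_1u}{\alpha^2}.$$
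The only quadratic term in the equations for $y,u$ is $-2(k-1)yu$, in $y'$. So, for small $\alpha$ and $|\alpha\beta|\le1$,
$$(\log|\alpha|)'=-3H+O\big(|\alpha|(1+\beta^2)\big),\qquad\beta'=-2(k-1)e_1e_2^2+O\big(|\alpha|(1+\beta^2)\big).$$
The odd polynomial $e_1e_2^2$ equals $\frac23$ at $H=1$. Hence $e_1e_2^2=\frac23H+(1-H^2)\,dG/dH$ for an even polynomial $G$. The function
$$I=\log|\alpha|-\frac{9\beta}{4(k-1)}+\frac92G(H)$$
is invariant under the reflection, and $I'=O(|\alpha|(1+\beta^2))$.

While $I$ is bounded, $\beta=O(|\log|\alpha||)$, so all the error terms are $O(|\alpha|^{1/2})$. Then $|\alpha|$ decays exponentially for $H\ge\frac12$ and grows exponentially for $H\le-\frac12$. The time spent in between is bounded. Integrating $I'$, a continuity argument gives:

(∗) *On an orbit segment with $|\alpha|\le\delta$ that starts with $|I|\le C$, the function $I$ changes by $O_C(\sqrt\delta)$ as $\delta\to0$.*

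**Step 2: the face $H=1$.** For $\frac13<z\le1$, set
$$\eta=\tfrac{16}3(k-1)y,\qquad w=\frac{(1-z)(1+3z)}{(3z-1)^2},\qquad\chi=\frac{27z^2}{36z^2-4}.$$
Both $w$ and $\chi$ decrease in $z$. They equal $1$ at $z=\frac23$, and $(w,\chi)=(0,\frac{27}{32})$ at $z=1$. Also $Q=1+\frac3{16}\eta-\varepsilon\eta^2$, where $\varepsilon=\frac{9k}{256(k-1)^2}<0.0462$. Equations (1) and (2) give
$$\eta\frac{dw}{d\eta}=w-1-\eta\mu w,\qquad\mu=\frac{\chi-4\varepsilon\eta}Q .$$
Let $M=(1+\eta/2)^2$ for $-2\le\eta<0$, and $M=1+\eta$ for $\eta>0$. Then
$$K=\frac{Mw-1}\eta+\log|\eta|+\frac{\min(\eta,0)}4\quad\text{satisfies}\quad\frac{dK}{d\eta}=\frac{Mw}\eta\Big(\frac{M_\eta}M-\mu\Big).$$
As $\alpha\to0$ with $\beta=O(|\log|\alpha||)$, we have $w-1=-8\alpha\beta+o(\alpha)$ and $\eta=\frac{32}9(k-1)\alpha\,(1+O(\alpha\beta))$. Therefore
$$K=I+C_0+o(1),\tag{7}$$
with the same constant $C_0$ for both signs of $\alpha$.

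*Claim 1. On $\Gamma_2(0)$, the function $I$ has a finite limit $I_2\le\log2-C_0$.*

At $z=\frac23$ and $y<0$, we have $z'=-2(k-1)y+\frac32ky^2>0$. So $\frac23<z<1$ on this orbit, and $w,\chi<1$. Along it, $\eta$ increases to $0$ from a value below $-2$. For $-2<\eta<0$,
$$Q-(1-4\varepsilon\eta)(1+\eta/2)=-(\tfrac5{16}-4\varepsilon)\eta+\varepsilon\eta^2>0 .$$
Thus $\mu<M_\eta/M$, and $K$ decreases from its value $\log2$ at $\eta=-2$. It follows that $0<1-w=O(|\eta\log|\eta||)$, and so $\beta=O(|\log|\alpha||)$. Hence $I'$ is integrable, and (7) proves the claim.

*Claim 2. If a point has $\frac13<z<1$, $0<\eta<3$ and $K<\frac34$, then $u$ vanishes on its backward orbit.*

Going backwards, $\eta$ increases. Suppose $K$ reaches $\frac34$ while $z<1$ and $\eta\le3$. There $(1+\eta)(w-1)=-\eta(\log\eta+\frac14)$, so $\chi>1$ if $\eta\le\frac34$. The sign of $-dK/d\eta$ is that of
$$(1+\eta)(\chi-4\varepsilon\eta)-Q=\chi-1+(\chi-\tfrac3{16}-4\varepsilon)\eta-3\varepsilon\eta^2 .$$
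This is positive for $\eta\le\frac34$. It is also positive on $[\frac34,3]$: replace $\chi$ by $\frac{27}{32}$ and check the two endpoints. So $K$ cannot reach $\frac34$ from below. In particular $w$ stays bounded, so $z>\frac13$.

At $\eta=3$ we would have $K\ge\log3-\frac13>\frac34$. So $z$ reaches $1$ first. From then on, in backward time, $y-u$ is positive and increasing, and $u$ decreases at the rate $B(y-u)$. Thus $u$ reaches $0$.

**Step 3.** Fix a small $\delta>0$. For small $\gamma$, the orbit $\Gamma_2(\gamma)$ crosses $\alpha=-\delta$ near the point where $\Gamma_2(0)$ does. By Lemma 1 and Step 1, it returns to $\alpha=-\delta$ at a point $R_\gamma$, and $H(R_\gamma)\to-1$ as $\gamma\to0$. In between, $u=\alpha\,(e_2(H)+O(\alpha\beta))$ changes sign twice.

Let $R$ be a limit point of the $R_\gamma$. Its reflection lies in $H=1$ and has $\alpha=\delta$. By (∗), (7) and Claim 1, it has $z=\frac23+o(1)$ and $K\le\log2+o(1)$ as $\delta\to0$. Since $\log2<\frac34$, Claim 2 applies for small $\delta$. So $u$ changes sign after $R$, and hence after every nearby $R_\gamma$. This is the third zero. ∎

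## 6. Proof of (c)

From now on $p=2$, $k\in\{\frac92,5\}$ and $N=2k+1$, so $\Lambda>1$. By (1), the polar angle $\vartheta$ of $(u,y)$ satisfies
$$(1-H^2)\frac{d\vartheta}{dH}=2\lambda\cos^2\vartheta-N\sin\vartheta\,(H\cos\vartheta-\sin\vartheta),\qquad\lambda=\frac{Q+k(k+1)y(Hu-y)}{1+ku^2}.$$
The angle $\vartheta_e$ of $(e_2,e_1)$ satisfies the same equation with $\Lambda$ in place of $\lambda$. It starts in $(0,\frac\pi2)$, stays above $-\frac{5\pi}2$, and lies below $-2\pi$ for $H\le-0.9$.

Near $y=u=0$ we have $\lambda<\Lambda$. We also have $\lambda\le1$ whenever $y\le0$, because $k|y|\le1$ then gives
$$(\lambda-1)(1+ku^2)\le-k\big[u^2-(k+1)|uy|+(2k+1)y^2\big]\le0 .$$

On $\Gamma_1(0)$, Lemma 2 shows that $u>0$ and $z\ge\frac13$ throughout. Also $z'=-2+Nz(1-z)+o(1)$, and $Nz(1-z)>2$ on $[\frac13,\frac{N-3}N]$. So eventually $z>\frac{N-3}N=\tan\vartheta_e(1)$.

Thus, for small $\gamma$, the orbit $\Gamma_1(\gamma)$ arrives near $(0,0,1)$ with $\vartheta>\vartheta_e$ and with no zero of $u$. The inequality $\vartheta>\vartheta_e$ persists by ODE comparison. For $H\ge-0.9$ we have $\lambda<\Lambda$ by Lemma 1. For $H\le-0.9$ we have $y<0$ whenever $\vartheta$ is close to $\vartheta_e$.

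Finally, $\vartheta$ is decreasing at each zero of $u$. So zeros can occur only at $\vartheta=-\frac\pi2$ and $\vartheta=-\frac{3\pi}2$, once each. ∎

## 7. Proof of (d)

Constants are given for $n=12$, followed in square brackets by their values for $n=11$ where these differ. Put $z_0=0.28$ $[0.282]$. Part (d) follows from two lemmas.

**Lemma 4.** *For some $\gamma_1\in(0,1)$, the orbit $\Gamma_1(\gamma_1)$ has $0<u\le0.1$ and $\phi=z_0u$ at $H=0.85$.*

**Lemma 5.** *After any such point, $u$ vanishes at least three times.*

### Proof of Lemma 4

**A barrier.** On the rectangle $0.1\le u\le1$, $0.85\le H\le1$, define
$$\bar y=\frac{Hu+\bar F}{3-2u},\qquad\bar F=\frac{9(1-u)(1+10u)-40(1-H)(1+21u-24u^2)}{270(1+5u)} .$$
On the surface $y=\bar y$,
$$(\bar y-y)'=2u(1-\bar y)(1+k\bar y)-\bar y_uB(Hu-\bar y)-\bar y_H(1-H^2)(1+ku^2).$$
Multiplying by $(3-2u)^3(1+5u)^3$ gives a polynomial of degree 8 in $u$ and degree 2 in $H$. Put $u=0.1+0.9\sigma$ and $H=0.85+0.15\rho$, and expand it in the Bernstein basis $\binom8i\binom2j\sigma^i(1-\sigma)^{8-i}\rho^j(1-\rho)^{2-j}$. For both values of $k$, the coefficients are at least the following.

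| $j\backslash i$ | 0 | 1 | 2 | 3 | 4 | 5 | 6 | 7 | 8 |
|---|---|---|---|---|---|---|---|---|---|
| 0 | 0.16 | 0.31 | 0.27 | 2.1 | 11 | 30 | 44 | 40 | 8.7 |
| 1 | 0.41 | 0.41 | 0.44 | 1.8 | 8.7 | 24 | 40 | 40 | 12 |
| 2 | 1.3 | 1.2 | 0.77 | 0.01 | 0.19 | 6.9 | 20 | 23 | 0 |

So $(\bar y-y)'>0$ on the surface, except at $P_1$.

The linearisation at $P_1$ gives $F'=-(k+1)F$, so the unstable manifold is tangent to $F=0$. Near $P_1$, where $u\le1$, the orbits $\Gamma_1(\gamma)$ therefore have $F=O((1-u)^2+(1-H)^2)<\bar F$, that is, $y<\bar y$. An orbit entering the rectangle through $u=1$ also has $y\le H<\bar y$. Hence $y<\bar y$ over the rectangle, up to the first time $u=0.1$.

At that time $y<0.05<Hu$. Afterwards $u$ keeps decreasing while $u>0$ and $H\ge0.85$, since on $y=Hu$ we then have
$$(Hu-y)'=u\,[2Q-(1-H^2)(1+ku^2)]>0 .$$
We conclude:

(∗∗) *If $u>0$ on $\Gamma_1(\gamma)$ for $H\ge0.85$, and $u=0.1$ at $H=0.85$, then $y<\bar y(0.1,0.85)<0.02952$ there.*

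**Choice of $\gamma_1$.** Consider the point of $\Gamma_1(\gamma)$ with $H=0.85$. For small $\gamma$, Lemma 1 and §6 show that it is close to $y=u=0$, that $z>\tan\vartheta_e(0.85)>\frac12$, and that $u$ has not yet vanished. So the point lies in the open set $\{0<u<0.1,\ \phi>z_0u\}$. For the round sphere it does not, since $\ell_2<0$ gives $u>H$.

Let $\gamma_1<1$ be the first parameter at which the point reaches the boundary of this set. There $u\ne0$, for otherwise (3) would give $y=u=0$. Since zeros of $u$ are simple, $u$ is still positive on the whole preceding arc. Also $u\neq0.1$ by (∗∗), because $\phi\ge z_0/10$ gives $y>0.02958$. Hence $\phi=z_0u$. ∎

### Proof of Lemma 5

We use (5), with $a=6$ $[5.5]$ and $c=8$ $[4.75]$. Put $d=N(k-1)=44$ $[35]$. Shift $t$ so that $t=\theta=t_0=-\arcsin0.85=-1.01598\ldots$ at the given point. There,
$$-\log E<0.0066\ [0.0064],\qquad0<\psi<0.000611\ [0.000846],$$
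$$\dot\psi/\psi=(0.85a-2/z_0)\sec t_0=-3.877\ldots\ [-4.588\ldots].$$

For $0\le\phi\le z_0/10$, we have $1\le y/\phi\le1.06$. For $\phi\le0$, we have $1+\frac{k-1}2\phi\le y/\phi\le1$, because $Q\le1$ and $d^3y/d\phi^3=Q\,((k-1-2ky)^2-2kQ)>0$ there. So, for $\phi\le z_0/10$,
$$V\ge a^2-\big(c+d\max(-\phi,0)\big)\sec^2\theta .\tag{8}$$

**Step 1: three zeros of $\phi$.** Put
$$t_*=0.432\ [0.45],\qquad v_1=0.0038\ [0.0057],\qquad v_3=0.0055\ [0.0074].$$
We show that the next three zeros $t_1<t_2<t_3$ of $\phi$ exist, and that
$$0<\theta(t_3)<t_*+0.006,\qquad|\dot\psi(t_3)|<v_3.\tag{9}$$
We argue by continuity up to time $\min(t_3,t_*)$. Assume
$$\theta-t\le0.006,\qquad ku^2\le0.075,\qquad|\phi|\le v_1\ \text{ after }t_1.\tag{10}$$
We will recover each of these as a strict inequality.

Before $t_1$, the function $\phi$ decreases, since $u$ cannot fall to zero while $y>0$. Also $\theta\ge t$, so (10) gives $\sec^2\theta\le1.006\sec^2t$. Thus (5) and (8) give
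$$a^2-c_1\sec^2t\le V\le a^2-c_2\sec^2\theta,\qquad c_1=8.22\ [4.99],\quad c_2=6.38\ [3.28].\tag{11}$$

*Location of the zeros.* Let $\Theta=at-b\tan t$ and $\Omega=\dot\Theta>0$, with $b=0.72$ $[0.47]$. Let $\Theta_1=-4.024$ $[-4.05]$. The function $\Omega^{-1/2}\sin(\Theta_1-\Theta)$ solves an equation of the form (5), with potential
$$\Omega^2+\frac{\ddot\Omega}{2\Omega}-\frac{3\dot\Omega^2}{4\Omega^2}\ \le\ a^2-\Big(ab-3+b\Omega+\frac{3a-2b}\Omega\Big)\sec^2t\ \le\ a^2-c_1\sec^2t .$$
The first inequality drops the last term, and the second is AM–GM.

At $t_0$ this function has logarithmic derivative $-3.875\ldots$ $[-4.569\ldots]$, which exceeds $\dot\psi/\psi$. Moreover $\Theta(-0.792)>\Theta_1$ and $\Theta(t_*)>\Theta_1+2\pi$. Sturm comparison gives $t_1<-0.792$ and $t_3<t_*$.

*Amplitudes.* On $[t_0,t_1]$ we have $\sec^2\theta\ge2$, so $0<V\le a^2-2c_2$. Thus $\dot\psi^2+(a^2-2c_2)\psi^2$ is nonincreasing there, and
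$$|\dot\psi|\le6.2\,\psi(t_0)\quad[6.7\,\psi(t_0)].$$
Hence $|\dot\psi(t_1)|<v_1$ and $t_1\ge t_0+1/6.7>-0.87$.

The same energy argument applies between consecutive zeros. If $0<V_-\le V\le V_+$ there, and $|\dot\psi|=v$ at the first zero, then $|\psi|\le v/\sqrt{V_-}$ and $|\dot\psi|\le v\sqrt{V_+/V_-}$.

By (11) we may take $V_+=29.62$ $[27]$. So zeros are more than $0.57$ apart, $t_2>-0.3$ and $t_3>0$. We may then take $V_-=16.2$ $[18.2]$ on $[t_1,t_2]$, and $V_-=26$ $[24]$ on $[t_2,t_3]$. This yields
$$|\psi|\le0.27v_1,\qquad|\dot\psi|<v_3\qquad\text{on }[t_1,t_3].$$
On $[t_1,t_2]$ it also yields $|\psi|\le v_1\min(t+0.87,\frac14)$, using concavity of $|\psi|$.

*The bound on $\phi$.* We have $|\phi|\le|\psi|\sec^6\theta$. On $[t_2,t_3]$ this is less than $0.52v_1$. On $[t_1,t_2]$ it is less than $0.92v_1$, because
$$\min(t+0.87,\tfrac14)\sec^6t<0.9\qquad\text{on }[-0.87,\,0.45].$$
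For $t\ge-0.62$ this follows from $\sec^60.62<3.5$. For $t\le-0.62$, use the chord bound $\cos t\ge0.644+0.676(t+0.87)$ and AM–GM.

*The bounds on $u$ and $\theta$.* While $\theta\le-0.6$, the function $E$ is nondecreasing, so $ku^2\le N(1-E)<0.073$. By (4), during this time
$$\theta-t=\int ku^2\cos\theta\,d\tau\le\tfrac12\cot(0.6)\,|\log E(t_0)|<0.0049\ [0.0047].$$
Afterwards $t>t_1$, and
$$|u|\le\tfrac12\sec^{a-1}\!\theta\,\big(|\dot\psi|+a|\psi\tan\theta|\big)<0.013\ [0.016].$$
The remaining time is less than $1.06$, so $\theta-t$ gains less than $0.0009$ $[0.00123]$. This closes the continuity argument and proves (9).

By Rolle's theorem, $u$ has two zeros in $(t_1,t_3)$. Also $u(t_3)>0$.

**Step 2: the third zero of $u$.** Let $x_0=0.475$ $[0.5]$, $A=0.0083$ $[0.011]$ and $\xi=x-x_0$. Define $\Phi(x)=A\xi P(\xi)$, where
$$P=1+1.94\xi+0.375\xi^2-0.27\xi^3\qquad\big[\,1+1.8\xi+0.22\xi^2-0.32\xi^3\,\big].$$
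The function $\Phi$ increases from $0$ up to a critical point $x_1<x_0+3$. On $[x_0,x_1]$ we have $\Phi\le10A$ $[6A]$ and $\Phi_x\le6A$ $[5A]$.

We claim that on this interval
$$L\Phi:=(1+x^2)\Phi_{xx}-(N-1)x\Phi_x+2N\Phi\ \ge\ d\,\Phi^2.\tag{12}$$
Indeed, completing a square gives $P\le1+2.071\xi$ $[1+1.84\xi]$. Expanding $L\Phi$ gives, for $0<\xi\le3$,
$$\frac{L\Phi}{A\xi^2}\ge0.582+1.302\xi+1.62\xi^2\ge0.3652\,(1+2.071\xi)^2$$
$$\Big[\ \frac{L\Phi}{A\xi^2}\ge0.75+1.7\xi+1.28\xi^2\ge0.385\,(1+1.84\xi)^2\ \Big].$$
Since $dA=0.3652$ $[0.385]$, this proves (12).

For $t\ge t_3$, put $s=\arctan x_0+t-t_3$, $x=\tan s$ and $\Psi=\Phi(x)\cos^as$. Then (12) says
$$\ddot\Psi+\big(a^2-(c+d\Phi)\sec^2s\big)\Psi\ge0 .$$
At $t_3$ we have $\Psi=0$ and $\dot\Psi=A(1+x_0^2)^{1-a/2}>v_3$. By (9), $s-\theta>0.0054$ there.

Suppose that $u>0$ up to and including the time when $x=x_1$. The inequalities $\theta<s$ and $|\phi|<\Phi$ hold just after $t_3$. While they hold, (8) and Sturm comparison show that $|\psi|/\Psi$ is nonincreasing and less than $1$. Hence $|\phi|\le|\psi|\sec^a\theta<\Phi$, and
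$$2u\sec\theta=|\phi|\Big(\frac{\dot\psi}\psi+a\tan\theta\Big)\le\Psi\sec^a\!\theta\;\frac{\dot\Phi}\Phi .$$
This gives
$$2u\le\Phi_x\sec s.\tag{13}$$
So $s-\theta$ decreases by at most
$$\int ku^2\,dt\le\frac k4\int_{x_0}^{x_1}\Phi_x^2\,dx\le\frac k4\max\Phi_x\,\max\Phi<0.0052 .$$
Both inequalities therefore persist up to $x=x_1$. There (13) gives $u\le0$, a contradiction. So $u$ has a third zero. ∎

This completes the proof of the Proposition, and hence of the Theorem.
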